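\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An elementary proof of the conformal-Killing characterization
of quaternionic projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} David and Pontecorvo showed that $\mathbb{H}P^{n}$ is
the only compact quaternionic-K\"{a}hler manifold of dimension
$4n\geq 8$ which carries a non-Killing conformal-Killing $2$-form, and
they found all such forms. We give a short proof of their theorem,
using only the decomposition of the curvature tensor and textbook
Riemannian geometry.

\section{Introduction}

An overdetermined differential equation restricts the curvature of any
manifold on which it can be solved, and in the compact case it may
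single out one model space. This note deals with an instance of this
phenomenon in quaternionic-K\"{a}hler geometry.

A $2$-form $\psi$ on a Riemannian manifold $(M^{m},g)$, with
Levi-Civita connection $\nabla$, is called conformal-Killing if
\begin{equation}\label{ck}
\nabla_{Y}\psi=\frac{1}{3}i_{Y}d\psi-\frac{1}{m-1}Y\land\delta\psi,
\quad\forall Y\in TM,
\end{equation}
and Killing if, in addition, $\delta\psi=0$ (see \cite{tach},
\cite{sem}). On a quaternionic-K\"{a}hler manifold the summands of
$\mathrm{sp}(1)\oplus\mathrm{sp}(n)$ define subbundles $S^{2}H$ and
$S^{2}E$ of the bundle of $2$-forms; superscripts will denote the
orthogonal projections onto them. We give a new proof of the following
theorem of David and Pontecorvo \cite{dp}.

\begin{thm}\label{main}
\begin{enumerate}
\item Let $(M,g)$ be a compact, connected quaternionic-K\"{a}hler
manifold of dimension $4n\geq 8$. There is a conformal-Killing,
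non-Killing $2$-form on $M$ if and only if $(M,g)$ is isomorphic, as a
quaternionic-K\"{a}hler manifold, to a standard $\mathbb{H}P^{n}$.

\item On the standard $\mathbb{H}P^{n}$ of reduced scalar curvature
$\nu>0$, the formula
\begin{equation}\label{psix}
\psi_{X}:=-\frac{2}{\nu(4n-1)}(\nabla X)^{S^{2}H}
+\frac{4}{\nu(4n-1)}(\nabla X)^{S^{2}E}
\end{equation}
defines a linear isomorphism $X\mapsto\psi_{X}$ from Killing vector
fields to conformal-Killing $2$-forms. Its inverse is the
codifferential $\delta$.
\end{enumerate}
\end{thm}

The paper is arranged as follows. Section \ref{prel} contains the
standard facts we need. Section \ref{local} is local. We attach to
$\psi$ a $2$-form $u$, which measures the difference between $\psi$
and $\psi_{\delta\psi}$, and we express the product of $\psi^{S^{2}E}$
with the quaternionic-Weyl tensor $W$ in terms of $u$ (see Proposition
\ref{system}). In Section \ref{global} we assume that $M$ is compact
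and $\delta\psi\neq 0$. We obtain $u=0$ by integrating an ordinary
differential equation along one geodesic, and then $W=0$ by
differentiating $|\psi^{S^{2}H}|^{2}|W|^{2}$ at its maximum.

The proof in \cite{dp} relies on several substantial results: the
eigenvalue estimates of Semmelmann and Weingart \cite{sw}, the
classification of positive quaternionic-K\"{a}hler $8$-manifolds
\cite{ps}, the theorem of Moroianu and Semmelmann on Killing forms
\cite{ms}, and the theorem of LeBrun and Salamon on the second Betti
number \cite{ls}, which comes from Mori theory. It ends by computing
the third covariant derivative of a function on the twistor space, in
order to apply Obata's characterization of complex projective space
\cite{obata}. None of these ingredients is needed here. Nor do we use
the recently announced proofs of the LeBrun--Salamon conjecture (see
e.g. \cite{hlw}), which would reduce the problem to Wolf spaces. The
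recent classification of Moroianu and Semmelmann for compact symmetric
spaces \cite{ms2} treats Wolf spaces by quoting Theorem \ref{main}.

The closest earlier work, besides \cite{dp}, is David's prolongation
\cite{david} of equation (\ref{ck}) for sections of
$S^{2}H\oplus S^{2}E$. The form $u$ and the equations (\ref{first})
below appear in \cite{dp} and \cite{david}, and the commutator
relation (\ref{comm}) appears in \cite{david}; we prove all of them
again. The simplification comes from a pointwise proof that $\psi$
lies in $S^{2}H\oplus S^{2}E$, from the product formula (\ref{key}),
and from the two arguments of Section \ref{global}. The first of these
borrows a known device, the comparison of the rotation speeds of a
Killing vector field at two of its zeros, used for instance by Chen,
Lu and Tian for Ricci solitons on surfaces \cite{clt}.

\section{Preliminary material}\label{prel}

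Throughout, $(M,g)$ is a connected quaternionic-K\"{a}hler manifold of
dimension $4n\geq 8$ and $\{e_{i}\}$ is a local orthonormal frame. The
metric identifies vectors with $1$-forms, and $2$-forms with
skew-symmetric endomorphisms:
$$
\psi(U,V)=g(\psi U,V),\qquad (Y\land Z)U=g(Y,U)Z-g(Z,U)Y.
$$
Juxtaposition of $2$-forms means composition of endomorphisms, and
$\nabla X$ is the endomorphism $Y\mapsto\nabla_{Y}X$. The curvature is
$R(Y,Z)=[\nabla_{Y},\nabla_{Z}]-\nabla_{[Y,Z]}$. An algebraic
curvature tensor is a $2$-form $C$ with values in skew-symmetric
endomorphisms which satisfies the first Bianchi identity. Such a
tensor has the pair symmetry $g(C(Y,Z)U,V)=g(C(U,V)Y,Z)$, and it is
zero if its sectional curvatures are zero.\\

{\bf Quaternionic-K\"{a}hler manifolds.} We work with real bundles.
Thus $Q=S^{2}H$ is the parallel bundle spanned locally by
anticommuting orthogonal almost complex structures $J_{1}$, $J_{2}$,
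$J_{3}=J_{1}J_{2}$, and $S^{2}E$ consists of the skew-symmetric
endomorphisms which commute with $Q$. Put
$\mathfrak{h}:=Q\oplus S^{2}E$, $J_{0}:=\mathrm{Id}$ and
$$
S(Y,Z):=\sum_{k=0}^{3}J_{k}Y\land J_{k}Z=4(Y\land Z)^{S^{2}E},\qquad
P(Y,Z):=\sum_{k=1}^{3}g(J_{k}Y,Z)J_{k}.
$$
These are parallel $2$-forms with values in $S^{2}E$ and $Q$
respectively, and the values of $S$ span $S^{2}E$. As the projection
onto $S^{2}E$ is $\mathfrak{h}$-equivariant,
\begin{equation}\label{equiv}
S(AY,Z)+S(Y,AZ)=[A,S(Y,Z)],\quad\forall A\in\mathfrak{h}.
\end{equation}
A (possibly bundle-valued) $2$-form $\phi$ is $Q$-hermitian if
$\phi(AY,Z)=-\phi(Y,AZ)$ for all $A\in Q$. Examples are $S$ and the
elements of $S^{2}E$.

The only result of quaternionic-K\"{a}hler geometry that we use is
Alekseevskii's description of the curvature (see \cite{sal}): the
metric is Einstein, with $\mathrm{Ric}=(n+2)\nu g$, and
\begin{equation}\label{curv}
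R=-\frac{\nu}{4}(S+2P)+W.
\end{equation}
The constant $\nu$ is the reduced scalar curvature. The
quaternionic-Weyl tensor $W$ is an algebraic curvature tensor with
values in $S^{2}E$, and it vanishes on $\mathbb{H}P^{n}$. By pair
symmetry $W$ is $Q$-hermitian, hence so is each $\nabla_{Y}W$. Since
$\nabla W=\nabla R$, the second Bianchi identity holds for $W$.

If $\phi$ is $Q$-hermitian, then $\sum_{i}\phi(e_{i},J_{1}e_{i})=0$,
because this sum changes sign when $e_{i}$ is replaced by
$J_{2}e_{i}$. The same holds for $J_{2}$ and $J_{3}$. Moreover,
$P(Y,AY)=|Y|^{2}A$ for $A\in Q$. Therefore
\begin{equation}\label{imR}
\sum_{i}R(e_{i},Ae_{i})=-2n\nu A,\quad\forall A\in Q.
\end{equation}

{\bf Facts from Riemannian geometry.} The following can be found in
\cite{kn} and \cite{pet}. A Killing vector field $X$ satisfies
Kostant's formula $\nabla_{Y}(\nabla X)=R(Y,X)$. In particular, it is
trivial if $X$ and $\nabla X$ vanish at the same point. At a zero of
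$X$, the differential of its flow at time $s$ is $\exp(s\nabla X)$. On
a compact manifold with $\mathrm{Ric}\leq 0$, Killing vector fields
are parallel (Bochner). A compact, orientable, even-dimensional
manifold of positive sectional curvature is simply connected (Synge).
For complete, simply connected manifolds with parallel curvature, a
curvature-preserving linear isometry between tangent spaces extends to
a global isometry (Cartan).\\

{\bf The conformal-Killing equation.} Equation (\ref{ck}) holds if and
only if
\begin{equation}\label{ck2}
\nabla_{Y}\psi=\xi\land Y+i_{Y}\beta,\quad\forall Y\in TM,
\end{equation}
for some vector field $\xi$ and some $3$-form $\beta$. Indeed,
contraction and skew-symmetrization of (\ref{ck2}) give
$\delta\psi=(4n-1)\xi$ and $d\psi=3\beta$. From now on,
$$
\xi:=\frac{1}{4n-1}\delta\psi.
$$
Writing $\omega_{k}$ for $J_{k}$ viewed as a $2$-form, we have
\begin{equation}\label{SP}
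S(\xi,Y)-P(\xi,Y)=\xi\land Y-i_{Y}\sum_{k=1}^{3}J_{k}\xi\land\omega_{k},
\end{equation}
which has the shape of the right hand side of (\ref{ck2}).

The next Lemma, valid on Einstein manifolds, is part of the
integrability conditions which go back to Tachibana \cite{tach}.

\begin{lem}\label{integr}
If $\psi$ is a conformal-Killing $2$-form, then $\xi$ is a Killing
vector field and $[\psi,R(Y,Z)]=R(\psi Y,Z)+R(Y,\psi Z)$ for all
$Y,Z\in TM$.
\end{lem}

\begin{proof}
Since $g$ is Einstein, the algebraic curvature tensors
$e^{-t\psi}R(e^{t\psi}\cdot,e^{t\psi}\cdot)e^{t\psi}$ all have the
same Ricci contraction. Their derivative at $t=0$,
$$
C(Y,Z):=R(\psi Y,Z)+R(Y,\psi Z)+[R(Y,Z),\psi],
$$
is therefore an algebraic curvature tensor with zero Ricci
contraction. Differentiating (\ref{ck2}) gives
$$
[R(Y,Z),\psi]=\nabla_{Y}\xi\land Z-\nabla_{Z}\xi\land Y
+i_{Z}\nabla_{Y}\beta-i_{Y}\nabla_{Z}\beta.
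$$
Take $Y,Z$ orthonormal and evaluate this $2$-form on $(Y,Z)$. The
terms in $\beta$ drop out and, by the pair symmetry of $R$,
$$
\tfrac{1}{2}g(C(Y,Z)Y,Z)=g([R(Y,Z),\psi]Y,Z)
=g(\nabla_{Y}\xi,Y)+g(\nabla_{Z}\xi,Z).
$$
Let $Z$ run over an orthonormal basis of $Y^{\perp}$ and sum. As
$\delta\xi=0$, the result is $0=(4n-2)g(\nabla_{Y}\xi,Y)$. Thus $\xi$
is Killing, the sectional curvatures of $C$ vanish, and $C=0$.
\end{proof}

\section{Local properties of conformal-Killing $2$-forms}\label{local}

In this Section $M$ need not be compact. We assume that $\nu>0$ and we
scale the metric so that $\nu=4$.

\begin{prop}\label{system}
Let $\psi$ be a conformal-Killing $2$-form. There are sections $a$ of
$Q$ and $b$, $u$ of $S^{2}E$ such that
\begin{equation}\label{defu}
\psi=a+b,\qquad\nabla\xi=b-2a+u.
\end{equation}
For all $Y,Z\in TM$ they satisfy
\begin{equation}\label{first}
\nabla_{Y}a=-P(\xi,Y),\qquad\nabla_{Y}b=S(\xi,Y),\qquad
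\nabla_{Y}u=W(Y,\xi)
\end{equation}
and
\begin{equation}\label{key}
b\,W(Y,Z)=S(Y,Z)\,u-2u(Y,Z)\,\mathrm{Id}.
\end{equation}
\end{prop}

We start with a Lemma of linear algebra, which strengthens an
observation made in the proof of Lemma 5 of \cite{dp}.

\begin{lem}\label{three}
A $3$-form $\eta$ such that $i_{Y}\eta\in\mathfrak{h}$ for all $Y$ is
zero.
\end{lem}

\begin{proof}
Let $N_{Y}$ be the orthogonal complement of
$\mathrm{Span}\{Y,J_{1}Y,J_{2}Y,J_{3}Y\}$. It is $Q$-invariant, and
non-zero since $n\geq 2$. Forms in $Q$ vanish on pairs consisting of a
vector of this span and a vector of $N_{Y}$, while forms in $S^{2}E$
are $Q$-hermitian. Applying this to $i_{V}\eta$ and $i_{U}\eta$ we
get, for $A\in Q$ and $U,V\in N_{Y}$,
\begin{equation}\label{slide}
\eta(AY,U,V)=-\eta(Y,AU,V)=-\eta(Y,U,AV).
\end{equation}
Hence
$$
\eta(J_{1}J_{2}Y,U,V)=\eta(Y,J_{1}U,J_{2}V)=\eta(J_{2}J_{1}Y,U,V),
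$$
that is, $\eta(J_{3}Y,U,V)=0$. Replacing $Y$ by $J_{3}Y$, we see that
$i_{Y}\eta$ vanishes on $N_{Y}$. Its $Q$-component is then
$Q$-hermitian on $N_{Y}$, so it commutes with $Q$ there and must be
zero. Thus $i_{Y}\eta\in S^{2}E$ for all $Y$. Now (\ref{slide}) holds
for arbitrary $U,V$, and the same computation gives $\eta=0$.
\end{proof}

\begin{lem}\label{lemfirst}
There are sections $a$ of $Q$ and $b$, $u$ of $S^{2}E$ which satisfy
(\ref{defu}) and (\ref{first}).
\end{lem}

\begin{proof}
The values of $R$ lie in $\mathfrak{h}$ and, by (\ref{imR}), their
span contains $Q$. So Lemma \ref{integr} gives
$[\psi,Q]\subset\mathfrak{h}$. The component $\psi^{\perp}$ of $\psi$
orthogonal to $\mathfrak{h}$ then satisfies
$[\psi^{\perp},Q]\subset\mathfrak{h}\cap\mathfrak{h}^{\perp}=0$. This
means that $\psi^{\perp}\in S^{2}E$, so $\psi^{\perp}=0$ and
$\psi=a+b$.

By (\ref{ck2}) and (\ref{SP}), the $\mathfrak{h}$-valued expression
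$\nabla_{Y}\psi-S(\xi,Y)+P(\xi,Y)$ equals $i_{Y}\eta$ for a $3$-form
$\eta$. It vanishes by Lemma \ref{three}, which proves the first two
equations in (\ref{first}).

Define $u:=\nabla\xi+2a-b$, a $2$-form because $\xi$ is Killing.
Kostant's formula reads
$$
\nabla_{Y}(\nabla\xi)=S(\xi,Y)+2P(\xi,Y)+W(Y,\xi),
$$
so $\nabla_{Y}u=W(Y,\xi)\in S^{2}E$. Therefore $u-u^{S^{2}E}$ is
parallel. It commutes with the values of $R$, hence with $Q$, and it
is orthogonal to $S^{2}E$. So it is zero.
\end{proof}

The next Lemma finishes the proof of Proposition \ref{system}.

\begin{lem}\label{lemkey}
The tensor $D(Y,Z):=bW(Y,Z)-S(Y,Z)u+2u(Y,Z)\mathrm{Id}$ is zero.
\end{lem}

\begin{proof}
Differentiating $\nabla_{Z}b=S(\xi,Z)$ and using (\ref{equiv}), we
find
$$
[R(Y,Z),b]=S(\nabla_{Y}\xi,Z)+S(Y,\nabla_{Z}\xi)=[b+u,S(Y,Z)].
$$
By (\ref{curv}), this reduces to
\begin{equation}\label{comm}
[W(Y,Z),b]=[u,S(Y,Z)],
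\end{equation}
which says precisely that the endomorphism $D(Y,Z)$ is symmetric.

Next, $D$ satisfies the first Bianchi identity. Indeed, $bW$ does,
and the cyclic sum of $S(Y,Z)uU$ over $Y,Z,U$ is
$$
\sum_{\mathrm{cyc}}\sum_{k=0}^{3}
\big(g(J_{k}Z,uY)-g(J_{k}Y,uZ)\big)J_{k}U
=2\sum_{\mathrm{cyc}}u(Y,Z)U,
$$
because $J_{k}u$ is symmetric for $k=1,2,3$.

Since $D(Y,Z)$ is symmetric and commutes with $Q$, it follows that
$J_{1}D$ is an algebraic curvature tensor. The expression
$g(J_{1}D(Y,Z)U,V)$ is unchanged when $J_{2}$ is applied to both $Y$
and $Z$, as $W$, $S$ and $u$ are $Q$-hermitian. It changes sign when
$J_{2}$ is applied to both $U$ and $V$. By pair symmetry it is zero.
\end{proof}

\begin{cor}\label{kappa}
There is a smooth function $\kappa$ such that
$$
ub=bu=\kappa\,\mathrm{Id},\qquad d\kappa=2u(\xi,\cdot).
$$
At any point where $u\neq 0$, both $\kappa$ and $W$ are non-zero.
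\end{cor}

\begin{proof}
Multiply (\ref{key}) on the right by $b$. Since $bW(Y,Z)b$ and $b$ are
skew-symmetric, so is $S(Y,Z)ub$. In other words,
$\sigma ub=bu\sigma$ for all $\sigma\in S^{2}E$. Taking the trace with
$\sigma=[u,b]$ gives $[u,b]=0$. Thus $ub$ is symmetric and commutes
with $S^{2}E\cong\mathrm{sp}(n)$, which acts irreducibly on each
tangent space. Hence $ub=\kappa\,\mathrm{Id}$. By (\ref{first}) and
(\ref{key}),
$$
\nabla_{Y}(bu)=S(\xi,Y)u+bW(Y,\xi)=2u(\xi,Y)\mathrm{Id}.
$$
Finally, $\sum_{i}e_{i}\land ue_{i}=2u$, so (\ref{key}) implies
$$
b\sum_{i}W(e_{i},ue_{i})=8u^{2}+2\,\mathrm{trace}(u^{2})\mathrm{Id}.
$$
Where $u\neq 0$ the right hand side is negative definite. There
$W\neq 0$, $b$ is invertible, and $\kappa\,\mathrm{Id}=bu\neq 0$.
\end{proof}

\section{Compactness and the quaternionic-Weyl tensor}\label{global}

We keep the notations of Section \ref{local}. Theorem \ref{main} will
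be deduced from the following statement.

\begin{prop}\label{flat}
Suppose that $M$ is compact, $\nu=4$, and $\psi$ is a
conformal-Killing $2$-form for which $\xi$ is not identically zero.
Then $u=0$ and $W=0$.
\end{prop}

We prove the two assertions in separate Lemmas.

\begin{rem}{\rm
The first Lemma rests on a simple principle. If a Killing vector field
rotates a geodesic segment about its two ends, then the angular speeds
at the two ends agree. Assuming that $u\neq 0$, we find such a segment
and compute both speeds from the roots of a cubic polynomial. They
turn out to be different.}
\end{rem}

\begin{lem}\label{uzero}
Under the hypotheses of Proposition \ref{flat}, $u=0$.
\end{lem}

\begin{proof}
Suppose not. By Corollary \ref{kappa}, $|\kappa|$ has a positive
maximum, at a point $p$. There $d\kappa=0$ and $u$ is invertible, so
$\xi_{p}=0$. Consequently $(\nabla\xi)_{p}\neq 0$. Choose a complex
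structure $J\in Q_{p}$ with $a_{p}\in\mathbb{R}J$. The endomorphism
$Jb_{p}$ is symmetric and invertible, so it has a unit eigenvector $Y$
with $\nabla_{Y}\xi\neq 0$. After changing the sign of $J$ if
necessary, $b_{p}Y=\lambda_{0}JY$ with $\lambda_{0}>0$.

Trivialize $TM$ along the geodesic $\gamma(t)=\exp_{p}(tY)$ by
parallel transport, so that $Y=\gamma'$ and $J$ are constant. Let $I$
be the largest open interval containing $0$ on which
$\kappa\circ\gamma\neq 0$. On $I$ we have $u=\kappa b^{-1}$, so
$(\xi,a,b,\kappa)$ solves the autonomous system
\begin{align*}
\xi'&=(b-2a+\kappa b^{-1})Y, & a'&=-P(\xi,Y),\\
b'&=S(\xi,Y), & \kappa'&=2\kappa\,g(b^{-1}\xi,Y).
\end{align*}
Its initial value lies in the linear subspace of quadruples such that
$$
\xi=hJY,\qquad a=\alpha J,\qquad bY=\lambda JY
$$
for some real numbers $h,\alpha,\lambda$. At points of this subspace
with $b$ invertible we have $b^{-1}Y=-JY/\lambda$, $P(\xi,Y)=-hJ$ and
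$S(\xi,Y)Y=-2hJY$. So the system is tangent to the subspace, the
solution stays in it, and
$$
h'=\lambda-2\alpha-\frac{\kappa}{\lambda},\qquad\alpha'=h,\qquad
\lambda'=-2h,\qquad\kappa'=\frac{2\kappa h}{\lambda}.
$$
It follows that $c:=\kappa\lambda\neq 0$ and $c_{2}:=\lambda+2\alpha$
are constant. Since $b$ is bounded on $M$, so is $\lambda$ on $I$.
Hence $\kappa$ stays away from zero and $I=\mathbb{R}$. Also
$\lambda\geq\lambda_{0}$, by the choice of $p$. The equation for $h$
becomes $h'=2\lambda-c_{2}-c/\lambda^{2}$, and one more integration
gives a constant $c_{1}$ such that
$$
h'=-f'(\lambda),\qquad h^{2}=f(\lambda),\qquad\text{where}\quad
f(x):=\frac{-x^{3}+c_{2}x^{2}+c_{1}x-c}{x}.
$$

We have $f(\lambda_{0})=0$. The number
$\lambda''(0)=-2h'(0)=2f'(\lambda_{0})$ is non-zero because
$\nabla_{Y}\xi\neq 0$ at $p$, and non-negative because
$\lambda\geq\lambda_{0}$. So the cubic $xf(x)$ has positive derivative
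at its root $\lambda_{0}$, which must then be the middle one of three
simple real roots:
$$
f(x)=-\frac{(x-\lambda_{-})(x-\lambda_{0})(x-\lambda_{+})}{x},\qquad
\lambda_{-}<\lambda_{0}<\lambda_{+}.
$$
Here $\lambda_{-}\neq 0$, since $c\neq 0$. As
$(\lambda')^{2}=4f(\lambda)$ and $\lambda''(0)>0$, the function
$\lambda$ increases from $\lambda_{0}$ to $\lambda_{+}$ in the finite
time $T=\int_{\lambda_{0}}^{\lambda_{+}}dx/(2\sqrt{f(x)})$. Thus
$h(0)=h(T)=0$ and
\begin{equation}\label{speeds}
|h'(0)|=(\lambda_{+}-\lambda_{0})
\Big(1-\frac{\lambda_{-}}{\lambda_{0}}\Big)
\neq(\lambda_{+}-\lambda_{0})
\Big(1-\frac{\lambda_{-}}{\lambda_{+}}\Big)=|h'(T)|.
\end{equation}

Now let $\varphi_{s}$ be the flow of $\xi$ and let $t$ be $0$ or $T$.
At $\gamma(t)$ the field $\xi$ vanishes, while
$\nabla\xi=b-2\alpha J+u$ commutes with $J$ and sends $Y$ to
$h'(t)JY$. So $\varphi_{s}$ fixes $\gamma(t)$ and rotates the plane
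$\mathrm{Span}\{Y,JY\}$ at that point through the angle $sh'(t)$. A
geodesic is determined by its velocity at one time, hence
$$
\varphi_{s}\circ\gamma=\gamma\quad\Longleftrightarrow\quad
sh'(t)\in 2\pi\mathbb{Z}.
$$
The left hand side does not involve $t$. Therefore
$|h'(0)|=|h'(T)|$, contrary to (\ref{speeds}).
\end{proof}

\begin{lem}\label{wzero}
Under the hypotheses of Proposition \ref{flat}, $W=0$.
\end{lem}

\begin{proof}
As $u=0$, Proposition \ref{system} gives $\nabla\xi=b-2a$,
$W(\xi,\cdot)=0$ and $bW=0$. By pair symmetry, the last relation means
that $W(bY,Z)=0$ for all $Y,Z$. Differentiating $W(\xi,\cdot)=0$ we
obtain
$$
(\nabla_{Y}W)(\xi,Z)=-W(\nabla_{Y}\xi,Z)=2W(aY,Z).
$$
Put $V:=a\xi$ and normalize the norm on $Q$ by
$a^{2}=-|a|^{2}\mathrm{Id}$. Since $W$ and $\nabla_{Y}W$ are
$Q$-hermitian,
$$
(\nabla_{Y}W)(V,Z)=-(\nabla_{Y}W)(\xi,aZ)=-2|a|^{2}W(Y,Z).
$$
The second Bianchi identity now yields
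$$
(\nabla_{V}W)(Y,Z)=(\nabla_{Y}W)(V,Z)-(\nabla_{Z}W)(V,Y)
=-4|a|^{2}W(Y,Z).
$$
Also $\nabla_{V}a=-P(\xi,a\xi)=-|\xi|^{2}a$. So the function
$F:=|a|^{2}|W|^{2}$ satisfies
$$
dF(V)=-\big(2|\xi|^{2}+8|a|^{2}\big)F.
$$
At a positive maximum of $F$ the left hand side would be zero and the
right hand side negative. Hence $F=0$. If $a$ vanished on a non-empty
open set, then so would $\xi$, by (\ref{first}), and the Killing
vector field $\xi$ would be trivial. Thus $a\neq 0$ on a dense set,
and $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiplying $g$ by a constant $r>0$ preserves Killing vector fields
and conformal-Killing forms. It multiplies the $2$-form $\psi_{X}$ by
$r^{2}$ and the vector field $\delta\psi$ by $r^{-2}$. So we may take
$\nu=4$ whenever $\nu>0$.

We begin with the second statement. Let $X$ be a Killing vector field
on $\mathbb{H}P^{n}$. As $W=0$, Kostant's formula gives
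$\nabla_{Y}(\nabla X)=S(X,Y)+2P(X,Y)$, and so
$$
(4n-1)\nabla_{Y}\psi_{X}=S(X,Y)-P(X,Y).
$$
By (\ref{SP}) and (\ref{ck2}), $\psi_{X}$ is conformal-Killing and
$\delta\psi_{X}=X$. Conversely, let $\psi$ be a conformal-Killing
$2$-form on $\mathbb{H}P^{n}$. Then $X:=\delta\psi$ is Killing by
Lemma \ref{integr}, and $u=0$ by Corollary \ref{kappa}. From
(\ref{defu}),
$$
\psi_{X}=-\tfrac{1}{2}(\nabla\xi)^{S^{2}H}+(\nabla\xi)^{S^{2}E}
=a+b=\psi.
$$
This proves the second statement. It also proves the ``if'' part of
the first, since $\mathbb{H}P^{n}$ has non-trivial Killing vector
fields.

For the ``only if'' part, let $M$ be compact and let $\psi$ be
conformal-Killing, with $\delta\psi$ not identically zero. If
$\nu\leq 0$, then $\delta\psi$ is parallel, by Lemma \ref{integr} and
Bochner's theorem. This gives the contradiction
$\int_{M}|\delta\psi|^{2}=\int_{M}\langle d\delta\psi,\psi\rangle=0$.
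So we may take $\nu=4$, and Proposition \ref{flat} shows that
$R=-(S+2P)$. This tensor is parallel, and its sectional curvature on
an orthonormal pair $Y,Z$ is $1+3\sum_{k=1}^{3}g(J_{k}Y,Z)^{2}>0$.
Since $\mathrm{Sp}(n)\mathrm{Sp}(1)\subset\mathrm{SO}(4n)$, the
manifold $M$ is orientable, hence simply connected by Synge's theorem.
Choose a linear isometry from a tangent space of $M$ to a tangent
space of $\mathbb{H}P^{n}$ which identifies the fibers of $Q$. It
preserves $S$ and $P$, hence the curvature, and by Cartan's theorem it
extends to an isometry $M\rightarrow\mathbb{H}P^{n}$. This isometry
identifies the two bundles $Q$ everywhere, because they are parallel.
\end{proof}

\end{document}
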